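\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{\hat s}
\newcommand{\hu}{\hat u}
\newcommand{\htt}{\hat t}

\begin{document}
\title{Transverse spin in the pion-nucleon Drell-Yan process\\
through twist-3 distribution amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using collinear factorization at lowest order, we calculate all chiral-odd single
transverse spin asymmetries of the pion-nucleon Drell-Yan process at large $x_F$.
The result holds for any $q_T/Q$ and includes the two- and three-particle twist-3
distribution amplitudes of the pion. Five angular modulations are obtained in closed
form, and the sixth vanishes in the Gottfried-Jackson frame. Nothing depends on the
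direction or on the boundary condition of the light-cone gauge. This property requires
an end-point term which is absent from the published twist-3 amplitude. For asymptotic
distribution amplitudes and small $q_T/Q$, that term triples the $\sin(2\phi-\phi_S)$
asymmetry.
\end{abstract}

\section{Introduction}

When the lepton pair takes almost all the beam momentum, the pion enters the Drell-Yan
process as a whole and is described by its distribution amplitudes (DAs) \cite{BB}.
The resulting angular distributions are known for unpolarized \cite{BBKM} and
longitudinally polarized \cite{BMT,BST} targets. For transverse polarization, Anikin,
Szymanowski, Teryaev and Volchanskiy \cite{ASTV} predicted a single spin asymmetry (SSA)
in which the nucleon transversity multiplies the interference of twist-2 and twist-3
pion amplitudes. They obtained one angular modulation. Its coefficient is an unevaluated
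convolution of two transverse-momentum dependent amplitudes, and its phase comes from the
contour-gauge prescription for a gluon pole.

We calculate this chiral-odd effect completely at Born level, for all modulations and in
terms of ordinary collinear DAs. The closest earlier calculation is the twist-3 amplitude
of the crossed subprocess $\gamma^*q\to\pi q'$ by Kroll and Passek-Kumeri\v{c}ki
\cite{KPK}. Continuing it to timelike photons is not enough, because it lacks a finite
end-point term which Lorentz invariance requires. We therefore derive the amplitude anew.

\section{Pion-nucleon Drell-Yan process: new result for the chiral-odd asymmetries}
\label{sec:result}

We consider $\pi^-(p)+N^\uparrow(P)\to\gamma^*(q)+X\to\ell\bar\ell+X$ through the direct
subprocess
\begin{equation}
\pi^-(p)+u(k)\to\gamma^*(q)+d(j),\qquad k=x_NP ,
\end{equation}
with massless quarks and pion and with $q_T\gg\Lambda_{\rm QCD}$. Let $\hs=(p+k)^2$,
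$\htt=(k-j)^2$, $\hu=(p-j)^2$ and $\bar x=1-x$. We use
\begin{equation}
\Sigma=2p\cdot q,\qquad x=\frac{Q^2}{\Sigma},\qquad \rho=\frac{q_T}{Q},\qquad
\kappa=-\frac{\hu}{\hs}=\frac{x\rho^2}{\bar x}\in(0,1).
\end{equation}
Then $\Sigma=\hs+\hu=(1-\kappa)\hs$ and $\htt=-\bar x\Sigma$. The pair carries the
light-cone fraction $x_\pi=x(1+\rho^2)$ of the pion momentum.

The spin azimuth $\phi_S$ is measured in the target frame, with the $z$ axis along the
beam and the $x$ axis along $\bm q_T$. The lepton angles $\theta,\phi$ refer to the
Gottfried-Jackson frame. This is the pair rest frame with $z$ along the pion and with the
same $y$ axis.

The pion enters through the twist-2 DA $\varphi$ and the twist-3 DAs $\varphi_p$ and
$\varphi_{3\pi}(y_1,y_2,y_g)$ \cite{BF}. Each is normalized to unity and symmetric under
exchange of the two quark fractions. We assume the end-point behaviour of the conformal
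expansion, $\varphi\sim y\bar y$ and $\varphi_{3\pi}\sim y_1y_2y_g^2$. With
$\mu_\pi=m_\pi^2/(m_u+m_d)$ and $\eta_3=f_{3\pi}/(f_\pi\mu_\pi)$, we put
$\chi=\eta_3\varphi_{3\pi}/y_g$ and
\begin{gather}
\{E,G,H\}(y)=\int_0^{\bar y}dy_g\,\chi(y,\bar y-y_g,y_g)
\Big\{1,\ \frac1{y_g},\ \frac1{\bar y-y_g}\Big\},\\
w(y)=\varphi_p(y)-\frac{E(\bar y)}{y}-\frac{E(y)}{\bar y}.\label{w}
\end{gather}
All phases come from $R(y)=1/(x-y+i0)$. We need one real and four complex form factors:
\begin{align}
F&=\int_0^1dy\,\frac{\varphi}{\bar y},\qquad
{\cal F}=\int_0^1dy\,\frac{\varphi}{\bar y}\,(1+R),\qquad
{\cal L}=x\int_0^1dy\,R\Big[w+\frac{E(\bar y)}{y\bar y}\Big],\nonumber\\
{\cal T}&=1+2\int_0^1dy\,\frac{E(y)}{y}+\int_0^1dy\,R\Big[xw+\frac{E(y)}{\bar y}\Big],\qquad
{\cal N}=\int_0^1dy\,\frac{H-\bar xRG}{\bar y}.\label{FF}
\end{align}
With $c_1=e_u+\kappa e_d$, $c_2=e_u+\kappa^2e_d$, $c_3=e_u-\kappa e_d$ and
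$r=-1/(N_c^2-1)$, the reduced helicity amplitudes are
\begin{align}
a_+&=e_u{\cal F}+\kappa e_dF,\qquad a_-=\kappa\,(e_uF+\kappa e_d{\cal F}),\qquad
a_0=\frac{2\kappa}{\rho}\,c_1F,\nonumber\\
b_-&=c_2{\cal T}+r(1-\kappa)\,c_3{\cal N},\qquad b_0=-2\rho\,c_1{\cal L}.\label{ab}
\end{align}

Our main result is
\begin{equation}\label{main}
\frac{d\sigma}{d^4q\,d\Omega}\propto f_1^u(x_N)\,W_U
+|S_T|\,h_1^u(x_N)\,\frac{2\mu_\pi(1-\kappa)}{q_T}\,W_T ,
\end{equation}
where
\begin{align}
W_U={}&(|a_+|^2+|a_-|^2)(1+\cos^2\theta)+a_0^2\sin^2\theta
-a_0\,\re(a_++a_-)\sin2\theta\cos\phi\nonumber\\
&-2\,\re(a_+a_-^*)\sin^2\theta\cos2\phi,\label{WU}\\
W_T={}&\big[B_1(1+\cos^2\theta)+B_2\sin^2\theta\big]\sin\phi_S
+\sin2\theta\,\big[B_3\sin(\phi_S-\phi)+B_4\sin(\phi_S+\phi)\big]\nonumber\\
&+\sin^2\theta\,\big[B_5\sin(2\phi-\phi_S)+B_6\sin(2\phi+\phi_S)\big],\label{WT}
\end{align}
and
\begin{equation}\label{B}
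\begin{aligned}
B_1&=-2\,\im(b_-a_-^*), & B_2&=-2a_0\,\im b_0, & B_3&=\im(b_-a_0+b_0a_+^*),\\
B_4&=\im(b_0a_-^*), & B_5&=-2\,\im(b_-a_+^*), & B_6&=0 .
\end{aligned}
\end{equation}
The channel $\pi^-\bar d\to\gamma^*\bar u$ adds the same expression with $f_1^{\bar d}$,
$h_1^{\bar d}$ and $e_u\leftrightarrow e_d$. The function $W_U$ is known \cite{BBKM,BST}.
Equation (\ref{WT}) contains all six modulations allowed by parity \cite{AMS}. The zero
of $B_6$ holds for all DAs, and $B_2$ measures the twist-3 DAs at a single point:
\begin{equation}
B_2=-8\pi x\kappa\,c_1^2F\,\Big[\varphi_p(x)+\frac{E(\bar x)-E(x)}{\bar x}\Big].
\end{equation}

For the asymptotic DAs $\varphi=6y\bar y$, $\varphi_p=1$, $\chi=0$, put
$X=x\ln(x/\bar x)-i\pi x$. Then $F=3$, ${\cal F}=6X-3$, ${\cal T}=X+1$ and ${\cal L}=X$.
All logarithms cancel in (\ref{B}), and in units of $6\pi x$
\begin{equation}\label{Bas}
\begin{gathered}
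B_1=\kappa c_2(e_u-3\kappa e_d),\qquad B_2=-4\kappa c_1^2,\qquad
B_3=-c_1\Big(\frac{\kappa c_2}{\rho}+\rho c_3\Big),\\
B_4=\rho\kappa c_1c_3,\qquad B_5=-c_2(3e_u-\kappa e_d).
\end{gathered}
\end{equation}
In the $u$-quark channel their signs are $(+,-,-,+,-)$ throughout the phase space.

To compare with \cite{ASTV}, take $\rho\ll\bar x$. Up to $O(\kappa)$ only $B_3$ and $B_5$
remain. The SSA, normalized to the azimuth-averaged cross section, becomes
\begin{equation}\label{SSA}
{\cal A}=\frac{|S_T|\,h_1^u}{f_1^u\,(1+\cos^2\theta)}
\Big\{\frac{\mu_\pi}{Q}\,g_3(x)\sin2\theta\sin(\phi_S-\phi)
+\frac{\mu_\pi}{q_T}\,g_5(x)\sin^2\theta\sin(2\phi-\phi_S)\Big\},
\end{equation}
\begin{equation}
g_3=\frac{4}{|{\cal F}|^2}\,\im\Big[\frac{x}{\bar x}F({\cal T}+r{\cal N})
-{\cal L}{\cal F}^*\Big],\qquad
g_5=-\frac{4}{|{\cal F}|^2}\,\im\big[({\cal T}+r{\cal N}){\cal F}^*\big].
\end{equation}
The rotation to the Collins-Soper frame, by the angle $\arctan\rho$, replaces
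$a_0\to a_0+\rho a_+$ and $b_0\to b_0+\rho b_-$ at this order. Hence
$g_3^{\rm CS}=g_3-g_5$, while $g_5$ is unchanged. For asymptotic DAs,
\begin{equation}\label{g}
g_5=-g,\quad g_3=-\frac{g}{3\bar x},\quad g_3^{\rm CS}=\frac{2-3x}{3\bar x}\,g,\qquad
g(x)=\frac{\pi x}{\big[x\ln(x/\bar x)-\frac12\big]^2+\pi^2x^2}.
\end{equation}

The first term of (\ref{SSA}) is the modulation of \cite{ASTV}, now with a calculated
coefficient. Indeed, their tensor $\varepsilon^{l_1^\perp S^\perp P_1P_2}$ is proportional
to $\sin(\phi_S-\phi)$ when both azimuths are measured from $\bm q_T$. It is therefore one
of the standard modulations, and the only one which survives the average over the
direction of $\bm q_T$. Its coefficient has no power dependence on $q_T$, and it is
enhanced by $1/\bar x$.

The second term is larger by a factor of order $\bar x/\rho$. It corresponds to a tail of
the pion Boer-Mulders function,
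$|k_Th_{1\pi}^\perp/(m_\pi f_{1\pi})|=\mu_\pi|g_5|/k_T$. Brodsky and Yuan \cite{BY} found
by power counting that this ratio contains no power of $\bar x$. Equation (\ref{g})
confirms this and shows that the ratio falls as $1/\ln^2\bar x$. For $h_1^u>0$ the
asymmetry is negative, as is the COMPASS average $-0.131\pm0.046\pm0.047$ \cite{COMPASS}.
Those data have $\la x_\pi\ra=0.48$, however, so they do not test (\ref{SSA}).

\section{Twist-3 factorization, in brief}\label{sec:fact}

We use light-cone collinear factorization \cite{EFP,AIPSW}, written with on-shell spinors
in the spirit of \cite{BN}. Our notation is $|i\ra=u_+$, $|i]=u_-$, $\la i|=\bar u_-$ and
$[i|=\bar u_+$. Slashes are omitted inside brackets, and $S(K)=K/(K^2+i0)$.

Let the outgoing quark have negative helicity. For $z^2=0$, with the gauge link
understood,
\begin{equation}
\la0|\bar u(z)\{\gamma_\mu\gamma_5,\ i\gamma_5\}d(0)|\pi^-\ra
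=f_\pi\int_0^1dy\,e^{-iyp\cdot z}\,\{ip_\mu\varphi,\ \mu_\pi\varphi_p\}.
\end{equation}
The part of the correlator $\la0|d\,\bar u|\pi^-\ra$ which contributes is then
\begin{equation}\label{proj}
\frac{if_\pi}{4}\Big\{\varphi\,|p]\la p|-\mu_\pi\varphi_p\,\frac{1-\gamma_5}{2}
+\text{tensor terms}\Big\}.
\end{equation}
The first term conserves the quark helicity, and the others flip it.

We work in the gauge $n\cdot A=0$ and scale the spinor of $n$ so that $[np]=1$. In the
flip terms the good components of the two quark fields have parallel spins. A spinless
pion thus requires one transverse derivative or one transverse gluon, directed along
$v^\mu=\frac12\la p|\gamma^\mu|n]$. The Dirac equation fixes the bad components.
Accordingly, we give the $\bar u$ and the $d$ quark the momenta and spinors
\begin{equation}
p_1=yp+\xi v,\qquad p_2=\bar yp-\xi v,\qquad
[1|=[p|+\frac{\xi}{y}[n|,\qquad |2]=|p]-\frac{\xi}{\bar y}|n] .
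\end{equation}
If $K$ is the hard amplitude with these legs, the twist-3 amplitude is
\begin{equation}\label{M3}
M_3=\int_0^1dy\,y\bar y\,w(y)\,\partial_\xi K\big|_{\xi=0}+\int Dy\,\chi\,K_g ,
\end{equation}
where $Dy=dy_1dy_2dy_g\,\delta(1-y_1-y_2-y_g)$.

Here $K_g$ is the sum of insertions of a gluon with momentum $y_gp$ and polarization $v$.
The factor $1/y_g$ in $\chi$ converts the field strength into the potential. The covariant
derivative fixes the insertions relative to $\partial_\xi$. On a quark propagator they act
as $S\to SvS$. On the legs entering the pion they give $[1|\to[n|/\bar y_2$ and
$|2]\to-|n]/\bar y_1$. The colour weight is 1 on the pion side of the exchanged gluon,
$r=(C_F-N_c/2)/C_F$ on the far side, and $1-r$ for the three-gluon vertex.

The weight $w$ is identified by applying (\ref{M3}) to the pseudoscalar vertex $K=[12]$,
which must return $\varphi_p$. This gives (\ref{w}). Since the trace of $(1-\gamma_5)/2$
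is 2, equation (\ref{proj}) shows that the full amplitude is
\begin{equation}\label{Mfull}
M\propto M_2-2\mu_\pi M_3 .
\end{equation}
The twist-2 part $M_2$ is obtained with $\varphi\,|p]\la p|$. The incoming quark has
negative helicity in $M_2$ and positive helicity in $M_3$.

A change of the gauge vector acts as $|n]\to|n]+\nu|p]$, $v\to v+\nu p$. Let $K_0(y)$ be
$K$ at $\xi=0$. Then $\partial_\xi K$ changes by $\nu[K_0'+(1/y-1/\bar y)K_0]$. The Ward
identity for the extra gluon gives the change of $K_g$ as
\begin{equation}
\nu\Big[\frac{K_0(\bar y_2)}{\bar y_2}-\frac{K_0(y_1)}{\bar y_1}
+\frac{K_0(\bar y_2)-K_0(y_1)}{y_g}\Big].
\end{equation}
After one integration by parts,
\begin{equation}\label{var}
\Delta M_3=\nu\big[y\bar y\,wK_0\big]_0^1
+\nu\int_0^1dy\,K_0\Big[\frac{E(\bar y)}{y}-\frac{E(y)}{\bar y}+G(\bar y)-G(y)
-y\bar y\,w'\Big].
\end{equation}
This must vanish for a gauge-invariant bilocal operator, for which
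$K_0\propto e^{-iyp\cdot z}$ with arbitrary $p\cdot z$. Hence
\begin{equation}\label{LI}
y\bar y\,w'(y)=\frac{E(\bar y)}{y}-\frac{E(y)}{\bar y}+G(\bar y)-G(y),
\end{equation}
which is the pion analogue of the $n$-independence condition of \cite{AIPSW}.

As a check of (\ref{LI}) and of the normalization of $\chi$, take
$\varphi_{3\pi}=360y_1y_2y_g^2[1+\frac12\omega_{1,0}(7y_g-3)]$. Equations (\ref{w}) and
(\ref{LI}) give
$\varphi_p=1+30\eta_3C_2^{1/2}(2y-1)-3\eta_3\omega_{1,0}C_4^{1/2}(2y-1)$, in agreement
with \cite{BF}. Without the $G$ terms one would obtain the different $\varphi_p$ used
in \cite{DKPS}.

\section{Hard amplitudes and complexity of the form factors}\label{sec:hard}

The graphs form two gauge-invariant classes, with the photon attached to the $u$ line or
to the $d$ line. We may choose $n$ separately in each class (see section \ref{sec:end}).
Let $\epsilon$ be the photon polarization, with $\epsilon\cdot q=0$.

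\paragraph{Twist 3, photon on the $u$ line.}
The Fierz identity gives
\begin{align}
K&=\frac{\la j|\gamma^\alpha|2]\,
[1|\epsilon\,S(q-p_1)\gamma_\alpha+\gamma_\alpha S(k-q)\,\epsilon|k\ra}{(j-p_2)^2}
\nonumber\\
&=\frac{2}{(j-p_2)^2}\Big\{\frac{\la jk\ra[1|\epsilon(q-p_1)|2]}{(q-p_1)^2}
+[12]\,\frac{[p|\epsilon|k\ra}{[pj]}\Big\}.\label{K}
\end{align}
At $\xi=0$ the quark propagator in the first term has the denominator
$(q-yp)^2+i0=\Sigma/R(y)$. This is the source of the phase, as it is at twist 2
\cite{BMT}.

We choose $|n]=|j]/[jp]$, so that $(j-p_2)^2=\bar y\hu$ does not depend on $\xi$. Only two
photon structures occur:
\begin{equation}
\tau=\frac{\la pk\ra[p|\epsilon q|p]}{\Sigma\,[pj]},\qquad
\lambda=\la jk\ra\,\frac{\epsilon\cdot p}{q\cdot p}.
\end{equation}
We have $[n|\epsilon q|p]=[p|\epsilon q|n]$. Momentum conservation and the Schouten
identity give
\begin{equation}
\frac{[p|\epsilon|k\ra}{[pj]}=\tau-\lambda,\qquad
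\la jk\ra[p|\epsilon(q-yp)|n]=-\Sigma\,\{\bar x\tau+(x-y)\lambda\}.
\end{equation}
In units of $2/\hu$, the replacements $[1|\to[n|$ and $|2]\to-|n]$ and the insertion on
the first quark propagator yield, respectively,
\begin{equation}
K_1(y)=\frac{(1-\bar xR)\tau-(1+xR)\lambda}{\bar y},\quad
K_2(y)=R\tau,\quad
K_i=-\frac{R(\bar y_2)}{y_2}\{\bar xR(y_1)\tau+\lambda\}.
\end{equation}

Three more insertions contribute. The three-gluon vertex replaces the current
$J^\alpha=\la j|\gamma^\alpha|p]$ by $2y_g\la jp\ra p^\alpha/(y_2\hu)$. The insertion on
the outgoing quark replaces it by $-2\la jp\ra p^\alpha/\hu$. In both cases the remaining
gluon propagator is $1/(\bar y_1\hu)$, and the $u$ line contracted with $p^\alpha$ equals
$[pj]R(y_1)\tau$. The insertion on the incoming quark replaces $|k\ra$ by
$\la pk\ra(k+y_gp)|n]/(y_g\hs)$. In the same units these three give
\begin{equation}
K_{3g}=-\frac{y_g}{y_2\bar y_1}R(y_1)\tau,\qquad
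K_j=\frac{R(y_1)\tau}{\bar y_1},\qquad
K_k=\frac{\htt+y_g\hu}{y_2y_g\hs}R(y_1)\tau .
\end{equation}
In all other graphs the exchanged gluon is attached next to $[p|$. They vanish because
$[p|J=[p|p=0$.

As a check of current conservation, put $\epsilon\to q$ before using $\epsilon\cdot q=0$.
Then $K_1(\bar y_2)/\bar y_2=-K_i=\la jk\ra R(\bar y_2)/y_2$, and the other four terms
vanish.

Using $1+yR=xR$, the sums which enter (\ref{M3}) are
\begin{align}
\partial_\xi K&=\frac{K_1}{y}+\frac{K_2}{\bar y}+K_i\big|_{y_g=0}
=\frac{xR}{y\bar y}\,\{(1-\bar xR)\tau-2\lambda\},\label{two}\\
K_g&=\frac{K_1(\bar y_2)}{\bar y_2}+\frac{K_2(y_1)}{\bar y_1}+K_i+K_{3g}
+r\,(K_j+K_k-K_{3g})\nonumber\\
&=\Big\{\frac{1-\bar xR(\bar y_2)}{y_2\bar y_2}+\frac{y_2-y_g}{y_2\bar y_1}R(y_1)
-\frac{\bar x}{y_2}R(y_1)R(\bar y_2)\Big\}\tau\nonumber\\
&\quad+r(1-\kappa)\,\frac{y_g-\bar x}{y_2y_g}R(y_1)\,\tau
-\frac{2xR(\bar y_2)}{y_2\bar y_2}\,\lambda .\label{three}
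\end{align}
We now show that their integrals give
\begin{equation}\label{M3u}
M_3^{u}=\frac{2}{\hu}\Big\{\Big[{\cal T}+r\,\frac{\Sigma}{\hs}\,{\cal N}\Big]\tau
-2{\cal L}\lambda\Big\}.
\end{equation}
The $\lambda$ term is immediate. The $r$ term follows from
$1/(y_2y_g)=(1/y_2+1/y_g)/\bar y_1$ and $(\bar y-\bar x)R=1$. In the remaining terms we
use also $y_gR(y_1)R(\bar y_2)=R(\bar y_2)-R(y_1)$, and we integrate $R^2=\partial_yR$ by
parts:
\begin{align}
{\cal T}=w(1)+\int_0^1dy\,\Big\{&xR\,(w+\bar xw')
+\frac{E(\bar y)}{y\bar y}(1-\bar xR)\nonumber\\
&+\frac{2RE(y)-H(y)}{\bar y}+\frac{\bar xR}{\bar y}\,[G(y)-G(\bar y)]\Big\}.
\end{align}
Next we insert (\ref{LI}). The $G$ terms add up to $\bar x[G(\bar y)-G(y)]/(y\bar y)$,
whose integral vanishes. With $(x\bar x-y\bar y)R=\bar x-y$ we are left with
\begin{equation}\label{Tmid}
{\cal T}=w(1)+\int_0^1dy\,\Big[\frac{E}{y\bar y^2}-\frac{H}{\bar y}\Big]
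+\int_0^1dy\,R\Big[xw+\frac{E}{\bar y}\Big].
\end{equation}
Finally, we divide (\ref{LI}) by $y$ and integrate. The symmetry of $\chi$ implies
$\int G/y=\int(G+H)/\bar y$, so that
\begin{equation}
w(1)-\int_0^1dy\,\frac{H}{\bar y}
=\int_0^1dy\,\Big[w+\frac{E}{y\bar y}-\frac{E}{\bar y^2}\Big].
\end{equation}
Since $\int w=1-2\int E/\bar y$, the constant in (\ref{Tmid}) equals $1+2\int E/y$. This
is the form given in (\ref{FF}).

\paragraph{Twist 3, photon on the $d$ line.}
Reversing the spinor strings maps these graphs onto the previous ones, with
$k\leftrightarrow-j$ and $1\leftrightarrow2$. The reversed quark propagator gives one
minus sign, and the exchange $1\leftrightarrow2$ gives another through $v\to-v$. Thus,
with $n$ along $k$, $M_3^d$ follows from (\ref{M3u}) by $\hs\leftrightarrow\hu$,
$\tau\to(\hu/\hs)\tau$ and $\lambda\to-\lambda$. The sum is
\begin{equation}\label{M3tot}
M_3=e_uM_3^u+e_dM_3^d=\frac{2}{\hu}\,(b_-\tau-2c_1{\cal L}\lambda).
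\end{equation}

\paragraph{Twist 2.}
The same four graphs, projected with $|p]\la p|$, give
\begin{align}
M_2=\int_0^1dy\,\frac{2\varphi}{\bar y}\Big\{&\frac{e_u}{\hu}
\Big(\frac{R}{\Sigma}\la p|\epsilon(q-yp)|j\ra[pk]+\la j|\epsilon|k]\Big)\nonumber\\
+{}&\frac{e_d}{\hs}\Big(\frac{R}{\Sigma}\la pj\ra[k|(q-yp)\epsilon|p]
-\la j|\epsilon|k]\Big)\Big\}.\label{M2}
\end{align}

\paragraph{Angular distribution.}
In the chiral representation we take $u_+=(0,\zeta)$ and $u_-=(-i\sigma_2\zeta,0)$. In the
Gottfried-Jackson frame,
\begin{equation}
\zeta_p=\sqrt{\Sigma/Q}\;(1,0),\qquad
\zeta_k=\sqrt{\hs Q/\Sigma}\;(\rho,-1),\qquad
\zeta_j=\sqrt{-\hu Q/\Sigma}\;(\rho/\kappa,-1).
\end{equation}
The vector $q-xp$ is light-like and has $\zeta=\sqrt Q\,(0,1)$. The brackets are
$\la il\ra=-[il]=\zeta_i^1\zeta_l^2-\zeta_i^2\zeta_l^1$ and
$[i|\epsilon|l\ra=\la l|\epsilon|i]=-\zeta_i^T(\bm\sigma\cdot\bm\epsilon)\zeta_l$.
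With $\epsilon_\pm=\epsilon_x\pm i\epsilon_y$ one finds $\tau=\epsilon_-/\sqrt\kappa$ and
$\lambda=\rho\epsilon_z/\sqrt\kappa$. Equations (\ref{M2}) and (\ref{M3tot}) become
\begin{equation}\label{hel}
M_2=\frac{2}{\hu\sqrt\kappa}\,\frac{q_T}{1-\kappa}\,
(a_+\epsilon_++a_-\epsilon_-+a_0\epsilon_z),\qquad
M_3=\frac{2}{\hu\sqrt\kappa}\,(b_-\epsilon_-+b_0\epsilon_z).
\end{equation}

The quark density matrix has $\varrho_{\pm\pm}=f_1/2$ and
$\varrho_{+-}=-h_1|S_T|e^{i\phi_S}/2$. The sign and phase of $\varrho_{+-}$ reflect the
motion of the quark against the beam. The lepton tensor is proportional to
$\delta_{il}-\hat\ell_i\hat\ell_l$, where $\hat{\bm\ell}$ is the lepton direction. By
(\ref{Mfull}), the spin-dependent term is
$h_1|S_T|\,[2\mu_\pi(1-\kappa)/q_T]\,\re(e^{i\phi_S}Z)$, with
\begin{align}
Z={}&(1+\cos^2\theta)\,b_-a_-^*+\sin^2\theta\,\big(b_0a_0-e^{-2i\phi}b_-a_+^*\big)
\nonumber\\
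&-\tfrac12\sin2\theta\,\big[e^{-i\phi}(b_-a_0+b_0a_+^*)+e^{i\phi}b_0a_-^*\big].
\end{align}
An outgoing quark of positive helicity gives the mirror image, $\phi\to-\phi$ and
$\phi_S\to\pi-\phi_S$. In the sum, each term $\re(e^{i\psi}C)$ with $\psi=\phi_S+m\phi$
becomes $-2\sin\psi\,\im C$. This yields (\ref{WT}) and (\ref{B}). The coefficient $B_6$
vanishes because $M_3$ has no $\epsilon_+$ component. The diagonal elements of $\varrho$
yield (\ref{WU}), which completes the derivation of (\ref{main}).

\section{Contour gauge and the end point}\label{sec:end}

A contour gauge specifies both a light-like direction $n$ and a prescription for the pole
$1/y_g$. The prescription plays no role here. Indeed, $\chi$ vanishes linearly at $y_g=0$,
and (\ref{three}) contains at most one power of $1/y_g$.

The gluon pole of \cite{ASTV} appears instead as a limit of the propagator pole $y=x$. In
(\ref{K}) the exchanged gluon carries the light-cone fraction
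$k\cdot(j-\bar yp)/k\cdot p=y-x_\pi$. At the pole this equals $-x\rho^2$, so the gluon
becomes soft as $\rho\to0$. The side on which the pole is passed is fixed by the Feynman
rule.

The direction $n$ needs more care. By (\ref{var}) and (\ref{LI}), a change of $n$ changes
the amplitude only by the surface term $\nu[y\bar y\,wK_0]_0^1$. Let us keep the Feynman
$i\delta$ in the gluon propagators finite until the integrals are done. For the $u$ class,
\begin{equation}
K_0(y)=\frac{2\la jk\ra[p|\epsilon q|p]}{(\bar y\hu+i\delta)\,(q-yp)^2}
\end{equation}
is then finite at both ends. The surface term vanishes, and $M_3^u$ is independent of $n$.

For $n$ along $j$ the gluon propagator is not differentiated. The two-particle integrand
is bounded at the end points uniformly in $\delta$, and the three-particle integrals
converge there absolutely. We may therefore take $\delta\to0$ under the integrals, as was
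done in section \ref{sec:hard}. A gluon mass, which is the regulator used in \cite{DKPS},
has the same limit for the same reason.

For any other $n$ the limit does not commute with the integral. The derivative of the
gluon propagator produces the extra term
\begin{equation}
\int_0^1d\bar y\,\frac{i\delta}{(\bar y\hu+i\delta)^2}\;\longrightarrow\;\frac1{\hu},
\end{equation}
which is lost if one sets $\delta=0$ first. The remaining integrals still converge, so no
divergence signals the error. Its size is the surface term evaluated at $\delta=0$. For
$n$ along $k$ we have $\nu=[kj]/([kp][pj])$, and $w(1)=\varphi_p(1)$. Thus
\begin{equation}\label{surf}
M_3^u\big|_{n\parallel k,\ \delta=0}=M_3^u-\frac{2}{\hu}\,(1-\kappa)\,\varphi_p(1)\,\tau .
\end{equation}

The calculation of \cite{KPK} corresponds to $n$ along $k$ in both classes and to
$\delta=0$. With that choice our graphs reproduce their transverse amplitudes, equations
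(25), (26), (38) and (39) of the arXiv version, continued to timelike photons and up to
overall normalization. This is an independent check of section \ref{sec:hard}. It also
shows that the published amplitude differs from the Lorentz-invariant one by the last
term of (\ref{surf}).

The difference is visible already for asymptotic DAs. Without the end-point term one has
$b_-=e_u(X+\kappa)+\kappa^2e_d(X+1)$, which violates the crossing symmetry between the two
classes. With it, $b_-=(e_u+\kappa^2e_d)(X+1)$. As $\kappa\to0$, the coefficient $B_5$ is
proportional to $\im[(X+1){\cal F}^*]=9\pi x$ in place of $\im[X{\cal F}^*]=3\pi x$. The
end-point term thus supplies two thirds of the leading asymmetry. It does not affect
$B_2$, $B_3$ or $B_4$.

\section{Conclusions}

We have obtained the complete chiral-odd Born contribution to the transverse SSAs of the
direct pion-nucleon Drell-Yan process, equations (\ref{FF})--(\ref{B}). It covers all six
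modulations at any $q_T/Q$ and involves only the transversity and the collinear pion DAs.
The asymmetry proposed in \cite{ASTV} is one of the six, and its size and sign are now
calculated. At small $q_T/Q$ it is accompanied by a larger $\sin(2\phi-\phi_S)$ term,
whose correct value requires the end-point contribution found here.

The result has three limitations. First, as in \cite{BB,BBKM,BMT}, we assume that the
direct subprocess dominates at large $x_F$, and we do not prove factorization beyond
lowest order. Second, corrections of relative order $\mu_\pi^2/q_T^2$ are dropped. Third,
the chiral-even twist-3 correlations of the nucleon \cite{ET,QS} contribute at the same
power, although without the enhanced factor $\mu_\pi$. They form a separate
gauge-invariant term, which we have not calculated.

\end{document}
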